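\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dis}{dis}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\dG}{d_{\mathrm{GHP}}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the noise sensitivity of the MST]
{A Short Proof of the Noise Sensitivity of the Minimum Spanning Tree
of the Complete Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Give the edges of the $n$-vertex complete graph independent random weights,
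and resample each weight with probability $\eps$. Israeli and Peled proved
that the rescaled minimum spanning trees before and after the noise, viewed
as measured metric spaces, are asymptotically independent if
$\eps\gg n^{-1/3}$ and asymptotically equal if $\eps\ll n^{-1/3}$. We give
a short proof of this theorem that uses no earlier noise sensitivity
result. Functions of the rescaled tree are approximated by Lipschitz
functions of the list of weighted paths of length $O(n^{1/3})$ in the
critical random graph. A count of overlapping paths then shows that every
such Lipschitz function is sensitive above the threshold and stable below it.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $W=(W_e)$ be independent uniform weights in $(0,1)$ on the edges of the
complete graph $K_n$, and let $\bbM_n$ be the spanning tree of least total
weight. This random minimum spanning tree (MST) has been studied from many
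angles since Frieze~\cite{Frieze} showed that its expected weight tends to
$\zeta(3)$. We are concerned with its shape on the largest scale, which was
described by Addario-Berry, Broutin, Goldschmidt and Miermont~\cite{ABGM}.

For $\eps=\eps_n\in(0,1]$, form $W^\eps$ by giving each edge a fresh uniform
weight, independently with probability $\eps$, and let $\bbM_n^\eps$ be the
new MST. In the spirit of Benjamini, Kalai and Schramm~\cite{BKS}, one asks
how much noise it takes for the new tree to forget the shape of the old one.
Israeli and Peled~\cite{IP} showed that the answer is $n^{-1/3}$. The purpose
of this paper is to give a simpler proof of their theorem.

\subsection{The metric structure of the random MST}
Let $\calM$ be the Polish space of compact measured metric spaces, up to
measure-preserving isometry, with the Gromov--Hausdorff--Prokhorov (GHP)
distance $\dG$. We turn $\bbM_n$ into an element $M_n$ of $\calM$ by giving
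each edge length $n^{-1/3}$ and each vertex mass $1/n$, and we define
$M_n^\eps$ likewise. By~\cite{ABGM}, $M_n$ converges in distribution to a
random $\Real$-tree $\scrM$; see~\cite{BM} for an explicit construction.

The shape of $M_n$ is decided in the critical window of the
Erd\H{o}s--R\'enyi graph~\cite{Aldous,ABG}. Fix $\lambda\in\Real$, put
$p=1/n+\lambda/n^{4/3}$, and call an edge \emph{open} if its weight is at
most $p$. The open edges form the critical random graph $\bbG_{n,\lambda}$,
and the open edges of $\bbM_n$ form its minimum spanning forest
$\bbM_{n,\lambda}$. Let $\hat M_{n,\lambda}\in\calM$ be the largest tree of
this forest, with edge length $n^{-1/3}$ and the uniform probability measure.
For large $\lambda$, this space is a good approximation of $M_n$.

\subsection{Noise sensitivity and stability}
Lubetzky and Steif~\cite{LS} showed that the presence of a cycle of length of
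order $n^{1/3}$ in the critical graph is sensitive to noise
$\eps\gg n^{-1/3}$. Roberts and \c{S}eng\"ul~\cite{RS} treated the size of
the largest component for $\eps\gg n^{-1/6}$. Lubetzky and Peled~\cite{LP}
established the threshold $n^{-1/3}$ for the component sizes and, together
with Frilet~\cite{Frilet}, for the components as measured metric spaces.
Rossignol~\cite{Rossignol} studied noise of order exactly $n^{-1/3}$. The
result for the MST is the following.

\begin{theorem}[Israeli and Peled~{\cite[Theorem 1.1]{IP}}]\label{thm:main}
The following hold as $n\to\infty$.
\begin{enumerate}
\item If $\eps^3n\to\infty$, then $(M_n,M_n^\eps)\to(\scrM,\scrM')$ in
distribution in $(\calM,\dG)^2$, where $\scrM'$ is an independent copy of
$\scrM$.
\item If $\eps^3n\to0$, then $\dG(M_n,M_n^\eps)\to0$ in probability.
\end{enumerate}
\end{theorem}

The proof of sensitivity in~\cite{IP}, the only one we know of, has two
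layers. The first is the sensitivity of the critical graph
from~\cite{LP,Frilet}, which relies on estimates for barely subcritical
graphs and on the universality theorem of~\cite{BBSW}. The second shows that
passing from the graph to the forest does not restore any correlation. It
requires a bound on the number of edges that lie on cycles in both graphs, a
coupling of two cycle-breaking algorithms, and the joint convergence of
further parameters of the two graphs.

We need neither layer. The results that we quote, all stated in
\S\ref{sec:limits}, concern a single set of weights with no noise.

\subsection{Short paths in the critical random graph}
Fix $K>0$ in addition to $\lambda$. Call a simple path in $K_n$ \emph{short}
if it has at least one and at most $r:=\lfloor Kn^{1/3}\rfloor$ edges, and
\emph{open} if all its edges are open. Given two weight configurations $w$
and $w'$, say that a short path is \emph{changed} if it is open in at least
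one of them and $w_e\neq w'_e$ for some edge $e$ of the path. Set
\[
\rho(w,w'):=n^{-4/3}\cdot\#\{\text{changed paths}\}.
\]
This is a pseudometric. Indeed, if we record for each short path its weights
when it is open and a blank otherwise, then $n^{4/3}\rho$ is the Hamming
distance between the two records. We derive Theorem~\ref{thm:main} from the
following statement, in which spanning trees play no part.

\begin{theorem}\label{thm:paths}
For every $\lambda\in\Real$ and $K>0$ there is a constant $C$ such that the
following hold for all large $n$.
\begin{enumerate}
\item If $\eps\ge Cn^{-1/3}$, and $f,g$ are measurable real functions of the
weights that are $1$-Lipschitz with respect to $\rho$, then
\[
|\Cov(f(W),g(W^\eps))|\le \frac{C}{\eps n^{1/3}}.
\]
\item For every $\eps$, we have $\bbE[\rho(W,W^\eps)]\le C\eps n^{1/3}$.
\end{enumerate}
\end{theorem}

The link to the MST is that two typical configurations that are close in
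$\rho$ have forests whose largest trees almost coincide. This uses only the
rule that the heaviest edge of a cycle is never in the MST.

As in~\cite{IP}, we pass from the MST to the critical window through an
approximation theorem of~\cite{ABGM}. The interpolation
formula~\eqref{eq:interpolation} is standard in the study of chaos and noise
sensitivity~\cite{Chatterjee,TV,ADS}, and the extension
formula~\eqref{eq:extension} is McShane's~\cite{McShane}. Our count of
overlapping paths is close in spirit to the treatment of long cycles
in~\cite{LS}. The new step is to work with $\rho$, which makes this one count
suffice for the entire scaling limit.

Section~\ref{sec:prelim} fixes notation, compares two spanning forests and
collects the quoted results. Theorem~\ref{thm:paths} is proved in
Section~\ref{sec:paths} and Theorem~\ref{thm:main} in Section~\ref{sec:MST}.
Section~\ref{sec:open} lists some questions.

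\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
A \emph{configuration} is an element $w$ of $(0,1)^{E(K_n)}$. When its
weights are distinct, we write $M_n(w)$, $\bbM_{n,\lambda}(w)$ and so on for
the objects it determines. We take $n$ large enough that $0<p\le1/2$, and
implicit constants depend only on $\lambda$ and $K$. Put
$L:=(r+1)e^{|\lambda|K}$, so that
\begin{equation}\label{eq:L}
\sum_{\ell=0}^r(np)^\ell\le L,\qquad r+1\le L,\qquad L=O(n^{1/3}).
\end{equation}
In particular, the expected number of open paths of length at most $r$ that
start at a given vertex is at most $L$.

Following~\cite{ABGM}, the GHP distance between $(X,d,\mu)$ and
$(X',d',\mu')$ is
\begin{equation}\label{eq:GHP}
\inf_{R,\pi}\ \max\bigl\{\tfrac12\dis(R),\
\|\mu-\pi_1\|+\|\mu'-\pi_2\|,\ \pi(R^c)\bigr\}.
\end{equation}
Here $R\subseteq X\times X'$ is a correspondence, $\dis(R)$ is the supremum
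of $|d(x,y)-d'(x',y')|$ over $(x,x'),(y,y')\in R$, $\pi$ is a finite measure
on $X\times X'$ with marginals $\pi_1,\pi_2$, and $\|\cdot\|$ is the total
variation norm.

\subsection{Comparing two spanning forests}
We use two textbook properties of the MST. The heaviest edge of any cycle
lies outside $\bbM_n$, and the components of $\bbM_{n,\lambda}$ and of
$\bbG_{n,\lambda}$ have the same vertex sets.

\begin{lemma}\label{lem:subtree}
Let each of $w,w'$ have distinct weights and an MST of diameter at most $r$.
Let $u$ be an endpoint of at most $h$ changed paths, and let $T$ and $T'$ be
the trees containing $u$ in $\bbM_{n,\lambda}(w)$ and $\bbM_{n,\lambda}(w')$.
Then $T$ and $T'$ have a common subtree that omits at most $h$ vertices of
each.
\end{lemma}

\begin{proof}
Let $v\neq u$ be a vertex of $T$ or of $T'$ that is not joined to $u$ by a
changed path; this excludes at most $h$ vertices other than $u$. By symmetry
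suppose that $v\in T$. The path $\gamma$ from $u$ to $v$ in $T$ is short and
open in $w$. It is not changed, so $w=w'$ on $\gamma$. Hence $\gamma$ is open
in $w'$, and $v\in T'$. For the same reason, $w=w'$ on the path $\gamma'$
from $u$ to $v$ in $T'$.

If $\gamma\neq\gamma'$, then $\gamma\cup\gamma'$ contains a cycle on which
$w=w'$. The heaviest edge of this cycle belongs to neither MST, although it
lies on $\gamma$ or on $\gamma'$. So $\gamma=\gamma'$. The union of $u$ and
these paths, over all such $v$, is the required subtree.
\end{proof}

\subsection{Scaling limits}\label{sec:limits}
We quote two results. The first is contained in \cite[Theorems 1.1 and 1.2,
Proposition 4.8]{ABGM} and the construction of the limit given there.

\begin{theorem}\label{thm:ABGM}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item $M_n\to\scrM$ in distribution in $(\calM,\dG)$.
\item For every $\eta>0$,
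$\displaystyle\lim_{\lambda\to\infty}\limsup_{n\to\infty}
\bbP\bigl(\dG(M_n,\hat M_{n,\lambda})>\eta\bigr)=0$.
\item For fixed $\lambda$, $\hat M_{n,\lambda}$ converges in distribution to
a compact space $\hat\scrM_\lambda$. This space is obtained from the
$\Real$-tree coded by a random continuous excursion, carrying the normalized
image of Lebesgue measure, by identifying finitely many pairs of points and
then cutting at finitely many points.
\end{enumerate}
\end{theorem}

To cut a geodesic space $X$ at $x$ is to pass to the completion of
$X\setminus\{x\}$ in its intrinsic metric, keeping the measure on
$X\setminus\{x\}$.

The second result is due to Bollob\'as~\cite{Bollobas} and
{\L}uczak~\cite{Luczak}; see also~\cite[Theorem~2]{NP}. Let $C_1$ and $C_2$
be the two largest components of $\bbG_{n,\lambda}$. If
$\lambda=\lambda_n\to\infty$ and $\lambda=o(n^{1/3})$, then
$n^{-2/3}|C_1|\sim2\lambda$ and
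$n^{-2/3}|C_2|\sim2\lambda^{-2}\log(\lambda^3)$ in probability. Since
$\lambda_n$ may grow arbitrarily slowly, it follows that
\begin{equation}\label{eq:sizes}
\lim_{\lambda\to\infty}\liminf_{n\to\infty}
\bbP\bigl(|C_1|\ge2n^{2/3},\ |C_2|\le n^{2/3}\bigr)=1.
\end{equation}

We use Theorem~\ref{thm:ABGM}(iii) only through a routine lower bound on the
mass of balls (compare~\cite[Theorem~6.1]{ALW}). Let $m_\eta(X)$ be the
infimum of the masses of the closed balls of radius $\eta$ in $X$.

\begin{lemma}\label{lem:mass}
For fixed $\lambda$ and $\eta>0$,
$\displaystyle\lim_{\delta\to0}\limsup_{n\to\infty}
\bbP\bigl(m_\eta(\hat M_{n,\lambda})\le\delta\bigr)=0$.
\end{lemma}

\begin{proof}
The measure of $\hat\scrM_\lambda$ has full support. Indeed, the coding and
the identifications push Lebesgue measure forward by continuous surjections.
After a cut at $x$, the set $X\setminus\{x\}$ is dense in the new space, and
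its topology and measure are unchanged. By compactness, then,
$m_{\eta/2}(\hat\scrM_\lambda)>0$ almost surely.

By~\eqref{eq:GHP}, if $\dG(X,X')<\alpha\le\eta/4$, then
$m_\eta(X')\ge m_{\eta/2}(X)-3\alpha$. So on a probability space where
$\hat M_{n,\lambda}\to\hat\scrM_\lambda$ almost surely, we have
$\liminf_n m_\eta(\hat M_{n,\lambda})>0$ almost surely, which gives the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:paths}}\label{sec:paths}

\subsection{Noise sensitivity}
For an edge $e$, let $N_e(w)$ be the number of short paths through $e$ whose
other edges are all open in $w$. This number does not depend on $w_e$.
Splitting a path at $e$ shows that $\bbE[N_e(W)]\le L^2$. Our main estimate
bounds the correlation of $N_e$ under noise.

\begin{lemma}\label{lem:overlap}
If $8L^2/n\le t\le1$, then $\bbE[N_e(W)N_e(W^t)]\le64L^4/t^2$ for every
edge~$e$.
\end{lemma}

\begin{proof}
Fix a short path $\gamma$ through $e$, and condition on the event that its
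other edges are open in $W$. The edges other than $e$ are then open in $W^t$
independently, with probability $q:=1-t+tp$ on $\gamma$ and probability $p$
off $\gamma$. Define the \emph{value} of a path to be the product of a factor
$q$ for each of its edges on $\gamma$ and a factor $p$ for each other edge.
Let $Z$ be the maximum, over vertices $x$, of the total value of the paths of
length $0,1,\dots,r$ that start at $x$. Splitting a path at $e$, we see that
the conditional expectation of $N_e(W^t)$ is at most $Z^2$.

To bound $Z$, divide a path from $x$ into three consecutive parts, any of
which may be empty: a maximal run of edges on $\gamma$, a maximal stretch of
edges off $\gamma$, and a remainder.
\begin{itemize}
\item There are at most two runs of each length, so the runs have total value
at most $2/(1-q)\le4/t$.
\item The stretches from a given vertex have total value at most $L$,
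by~\eqref{eq:L}.
\item If the remainder is nonempty, then the stretch is nonempty and ends at
one of the at most $r+1$ vertices of $\gamma$. Such stretches from a given
vertex have total value at most
$\sum_{\ell=1}^r(r+1)n^{\ell-1}p^\ell\le L^2/n$. The remainders from a given
vertex have total value at most $Z$.
\end{itemize}
Therefore
\[
Z\le\frac4t\Bigl(L+\frac{L^2}{n}Z\Bigr)\le\frac{4L}{t}+\frac Z2 .
\]
As $Z$ is finite, $Z\le8L/t$. Summing over $\gamma$ gives
\[
\bbE[N_e(W)N_e(W^t)]\le\bbE[N_e(W)]\,(8L/t)^2\le64L^4/t^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}, Part (1)]
The functions $f$ and $g$ are bounded, since $\rho$ is. Put
$F(t):=\bbE[f(W)g(W^t)]$, so that the covariance in question is
$F(\eps)-F(1)$. If each edge is given its own resampling probability, then
this expectation is affine in each of these probabilities. Hence $-F'(t)$ is
the sum, over all $e$, of the expectation given that $e$ is not resampled
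minus the expectation given that it is.

Freeze the weights of all edges other than $e$ in both $W$ and $W^t$. Let
$f_e(s)$ and $g_e(s)$ be the values of $f(W)$ and $g(W^t)$ when the weight of
$e$ is set to $s$. We obtain
\begin{equation}\label{eq:interpolation}
-F'(t)=\sum_e\bbE\Bigl[\int_0^1f_eg_e-\int_0^1f_e\int_0^1g_e\Bigr].
\end{equation}
Moving the weight of $e$ within $(p,1)$ changes no path, and lowering it from
there into $(0,p]$ changes exactly $N_e(W)$ paths. So $f_e$ is constant on
$(p,1)$, and on $(0,p]$ it is within $n^{-4/3}N_e(W)$ of that constant. Its
variance over a uniform $s$ is thus at most $pn^{-8/3}N_e(W)^2$. The same
holds for $g_e$ with $W^t$ in place of $W$. By the Cauchy--Schwarz
inequality,
\[
|F'(t)|\le pn^{-8/3}\sum_e\bbE[N_e(W)N_e(W^t)].
\]
Since $8L^2/n=O(n^{-1/3})$, Lemma~\ref{lem:overlap} applies to every
$t\ge\eps$ once $C$ is large enough. We conclude that
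\[
|F(\eps)-F(1)|\le\binom n2pn^{-8/3}\int_\eps^1\frac{64L^4}{t^2}\,dt
=O\Bigl(\frac1{\eps n^{1/3}}\Bigr).\qedhere
\]
\end{proof}

\subsection{Noise stability}

\begin{proof}[Proof of Theorem~\ref{thm:paths}, Part (2)]
A changed path is open in $W$ or in $W^\eps$ and contains a resampled edge.
Each of the two configurations has at most $nL$ short open paths in
expectation, and each of them, taken alone, is independent of the set of
resampled edges. A given short path meets this set with probability at most
$r\eps$. Hence
\[
\bbE[\rho(W,W^\eps)]\le n^{-4/3}\cdot2nL\cdot r\eps=O(\eps n^{1/3}).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:MST}

We first show that, outside a set of small probability, $M_n$ varies little
over short $\rho$-distances.

\begin{lemma}\label{lem:continuity}
For every $\eta\in(0,1)$ there are $\lambda,K,\delta>0$ and, for all large
$n$, a set $\calA$ of configurations with $\bbP(W\in\calA)\ge1-\eta$, such
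that
\[
w,w'\in\calA\ \text{ and }\ \rho(w,w')\le\delta
\quad\Longrightarrow\quad\dG(M_n(w),M_n(w'))\le4\eta .
\]
\end{lemma}

\begin{proof}
Let $\calA$ consist of the configurations with distinct weights for which
\begin{enumerate}[\upshape(a)]
\item $\dG(M_n,\hat M_{n,\lambda})\le\eta$;
\item $|C_1|\ge2n^{2/3}$ and $|C_2|\le n^{2/3}$;
\item $\bbM_n$ has diameter at most $Kn^{1/3}$;
\item $m_\eta(\hat M_{n,\lambda})>\delta$.
\end{enumerate}
Each condition can be made to fail with probability at most $\eta/4$ for all
large $n$. Choose $\lambda$ by Theorem~\ref{thm:ABGM}(ii)
and~\eqref{eq:sizes}, then $K$ by Theorem~\ref{thm:ABGM}(i), and then
$\delta\le\eta$ by Lemma~\ref{lem:mass}.

Let $w,w'\in\calA$ satisfy $\rho(w,w')\le\delta$, and let $T$ be the largest
tree of $\bbM_{n,\lambda}(w)$. There are at most $\delta n^{4/3}$ changed
paths, and $T$ has at least $2n^{2/3}$ vertices. So some $u\in T$ is an
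endpoint of at most $\delta n^{2/3}$ changed paths. By (c) and
Lemma~\ref{lem:subtree}, $T$ shares a subtree $S$ with a tree $T'$ of
$\bbM_{n,\lambda}(w')$, and $S$ omits at most $\delta n^{2/3}$ vertices of
each. Then $|T'|\ge(2-\delta)n^{2/3}>n^{2/3}$, so by (b), $T'$ is the largest
tree of its forest.

Thus $S$ embeds isometrically in both $\hat M_{n,\lambda}(w)$ and
$\hat M_{n,\lambda}(w')$. In each, its complement has mass at most
$\delta/2$, so by (d) every point is within distance $\eta$ of $S$. It
follows that $S$, with its uniform probability measure, is within GHP
distance $\eta$ of each of the two spaces: in~\eqref{eq:GHP}, take
$R=\{(x,s):d(x,s)\le\eta\}$ and let $\pi$ be uniform on the diagonal of $S$.
The lemma now follows from (a) and the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eta\in(0,1)$, take $\lambda,K,\delta$ and $\calA$ from
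Lemma~\ref{lem:continuity}, and let $C$ be the corresponding constant in
Theorem~\ref{thm:paths}.

For Part (1), let $\phi,\psi:\calM\to[0,1]$ be $1$-Lipschitz. For every
configuration $w$, define
\begin{equation}\label{eq:extension}
f(w):=\min\Bigl\{1,\ \inf_{w'\in\calA}
\Bigl[\phi(M_n(w'))+\frac{\rho(w,w')}{\delta}\Bigr]\Bigr\},
\end{equation}
and define $g$ from $\psi$ in the same way. These functions take values in
$[0,1]$ and are $(1/\delta)$-Lipschitz with respect to $\rho$. They are
measurable, since they depend only on the relative order of the weights
and~$p$.

For $w\in\calA$ we have
\[
\phi(M_n(w))-4\eta\le f(w)\le\phi(M_n(w)).
\]
The upper bound comes from $w'=w$. For the lower bound, the terms with
$\rho(w,w')>\delta$ exceed $1$, and Lemma~\ref{lem:continuity} applies to the
others. Therefore $\bbE|f(W)-\phi(M_n)|\le5\eta$, and similarly
$\bbE|g(W^\eps)-\psi(M_n^\eps)|\le5\eta$. All four variables lie in $[0,1]$,
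so Theorem~\ref{thm:paths}(1), applied to $\delta f$ and $\delta g$, gives
\[
|\Cov(\phi(M_n),\psi(M_n^\eps))|\le10\eta+\frac{C}{\delta^2\eps n^{1/3}}
\]
for all large $n$. Letting $n\to\infty$ and then $\eta\to0$ shows that the
covariance tends to~$0$.

By Theorem~\ref{thm:ABGM}(i), the pairs $(M_n,M_n^\eps)$ are tight, and both
coordinates of any subsequential limit $(X,Y)$ have the law of $\scrM$. We
have just shown that $\phi(X)$ and $\psi(Y)$ are uncorrelated for all
$\phi,\psi$ as above, and hence, by scaling, for all bounded Lipschitz
$\phi,\psi$. So $X$ and $Y$ are independent, which proves Part (1).

For Part (2), Lemma~\ref{lem:continuity}, Markov's inequality and
Theorem~\ref{thm:paths}(2) give
\[
\bbP\bigl(\dG(M_n,M_n^\eps)>4\eta\bigr)
\le2\eta+\bbP\bigl(\rho(W,W^\eps)>\delta\bigr)
\le2\eta+\frac{C\eps n^{1/3}}{\delta}.
\]
The last term tends to $0$, and $\eta$ is arbitrary.
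\end{proof}

\begin{remark}
Israeli and Peled obtain Theorem~\ref{thm:main} from its analog for the whole
forest at a fixed $\lambda\in\Real$ \cite[Theorem~1.2]{IP}. We did not need
that result, but it follows in the same way. List the trees of
$\bbM_{n,\lambda}$ by decreasing size, with edge length $n^{-1/3}$ and vertex
mass $n^{-2/3}$, and compare two lists by the $\ell^4$ norm of their termwise
GHP distances. The list converges in distribution in the resulting Polish
space~\cite[Theorem~1.2]{ABGM}, so it suffices to check
Lemma~\ref{lem:continuity} for it.

The limiting trees have full support, as in Lemma~\ref{lem:mass}, and their
masses are almost surely distinct~\cite{JS}. So for suitable $K$, $J$ and
$\sigma\le\eta/J$ we may replace (a), (b) and (d) by three conditions: the
trees after the $J$-th have $\ell^4$ norm at most $\eta$; the first $J+1$
masses differ pairwise by more than $\sigma$; and $m_{\eta/J}>\sigma$ for
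each of the first $J$ trees. Take $\delta=\sigma^2/4$. By averaging and
Lemma~\ref{lem:subtree}, each of the first $J$ trees of either forest shares
a subtree with a partner in the other forest, and this subtree omits mass at
most $\sigma/2$ of each. The subtree is more than half of the partner, so
distinct trees have distinct partners. Hence the $j$-th masses of the two
forests differ by at most $\sigma/2$ for $j\le J$, and the gaps force the two
$j$-th trees to be partners. As before, they are within GHP distance
$2\eta/J$, so the two lists are within distance $4\eta$.
\end{remark}

\section{Open Problems}\label{sec:open}

Theorem~\ref{thm:paths} is quantitative, but we lose its rate in passing to
the MST, because $\lambda$, $K$ and $\delta$ depend on $\eta$. Is
$\Cov(\phi(M_n),\psi(M_n^\eps))$ bounded by a negative power of
$\eps n^{1/3}$, uniformly over $1$-Lipschitz $\phi,\psi:\calM\to[0,1]$?

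The proof of Lemma~\ref{lem:overlap} uses the complete graph only to count
paths and their returns to a given path. It is natural to ask whether the
argument extends to other high-dimensional graphs, such as the hypercube,
where a suitable form of Lemma~\ref{lem:continuity} would also be needed.

Finally, our method does not identify the joint limit of $(M_n,M_n^\eps)$
when $\eps n^{1/3}$ tends to a positive constant, a problem posed
in~\cite{IP}.

\end{document}
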